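# The derived Jordan–Hölder theorem for piecewise hereditary algebras, without classification or braid groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Angeleri Hügel, Koenig and Liu that the derived categories of a piecewise hereditary algebra over an arbitrary field satisfy the Jordan–Hölder theorem. The known proof uses the classification of hereditary categories with a tilting object and two transitivity theorems for braid group actions. We use none of these. Our main tool is an elementary lemma: the division rings of the kernel of a surjective derivation occur, with multiplicities, among those of the ambient algebra.

## 1. Introduction

Let $k$ be any field. *Algebra* means finite-dimensional $k$-algebra, and modules are right modules. An algebra $A$ is *piecewise hereditary* if $D^b(\operatorname{mod}A)$ is triangle equivalent to $D^b(\mathcal H)$ for a hereditary abelian category $\mathcal H$.

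Fix $*\in\{b,-,+,\emptyset\}$ and one of the following meanings of $\mathcal D(R)$. We call this choice the *level*.

- $\mathcal D(R)=D^*(\operatorname{Mod}R)$, where $R$ ranges over all rings.
- $\mathcal D(R)=D^*(\operatorname{mod}R)$, where $R$ ranges over algebras.

A *recollement* of $\mathcal D(R)$ by $\mathcal D(B)$ and $\mathcal D(C)$ consists of triangle functors
$$\mathcal D(B)\xrightarrow{\,i_*\,}\mathcal D(R)\xrightarrow{\,j^*\,}\mathcal D(C)$$
and adjoint triples $(i^*,i_*,i^!)$ and $(j_!,j^*,j_*)$. The functors $i_*,j_!,j_*$ are fully faithful, $j^*i_*=0$, and for every $Z$ the adjunction maps form triangles
$$j_!j^*Z\to Z\to i_*i^*Z\to,\qquad i_*i^!Z\to Z\to j_*j^*Z\to .\tag{1}$$
If $B,C\ne0$, we say that $R$ *splits* into $B$ and $C$. A nonzero ring that does not split is *derived simple*. A *composition series* of $\mathcal D(A)$ is obtained by splitting $A$, then splitting the resulting rings, and so on, until only derived simple rings remain.

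**Theorem A** ([3, Main Theorem]). *Let $A\neq0$ be piecewise hereditary, with simple modules $S_1,\dots,S_n$, and put $D_i=\operatorname{End}_A(S_i)$. At every level, and whatever choices are made, the splitting process ends after $n-1$ steps. The rings that remain are, up to order, matrix rings over $D_1,\dots,D_n$.*

*Thus $\mathcal D(A)$ has a finite composition series with factors $\mathcal D(D_1),\dots,\mathcal D(D_n)$, and the factors are unique up to order and Morita equivalence.*

An *exceptional sequence* is a sequence $E_1,\dots,E_r$ of objects such that each $\operatorname{End}E_i$ is a division ring, and $\operatorname{Hom}(E_j,E_i[t])=0$ whenever $j>i$, or $j=i$ and $t\ne0$. It is *full* if it generates the ambient triangulated category as a thick subcategory. The core of Theorem A is the following.

**Theorem B.** *For $A$ as above, the endomorphism rings of the terms of any full exceptional sequence in $D^b(\operatorname{mod}A)$ are, up to order, $D_1,\dots,D_n$.*

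Over an algebraically closed field this is just a computation of the rank of $K_0$. The difficulty is to identify the division rings over a general field.

### Previous work

Angeleri Hügel, Koenig and Liu proved Theorem A for hereditary artin algebras at the level $D(\operatorname{Mod})$ in [4]. In [3] they proved it for piecewise hereditary algebras at the levels $D^b(\operatorname{mod})$, $D^b(\operatorname{Mod})$, $D^-(\operatorname{Mod})$ and $D(\operatorname{Mod})$. Their proof uses:

1. the Happel–Reiten classification [11], to reduce to hereditary algebras and exceptional curves;
2. transitivity of the braid group action on full exceptional sequences for hereditary algebras (Crawley-Boevey [6], Ringel [20]);
3. the corresponding theorem for exceptional curves (Meltzer [17], Kussin–Meltzer [16]);
4. a characterisation of piecewise hereditary algebras, such as that of Happel–Zacharia [13], to pass to the outer terms of a recollement;
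5. results on constructing, lifting and restricting recollements, to move between levels.

Some of these ingredients have since been revisited. Alvares, Marcos and Meltzer [2] gave an intrinsic proof of transitivity for weighted projective lines. Aihara [1] and Dai, Fu and Peng [7] proved closure properties related to item 4 by silting theory. To our knowledge, items 1–3 have remained the only route to Theorem B over an arbitrary field.

### What is new

The contribution is the proof, which uses none of items 1–5. We turn an exceptional sequence into a tilting object of $\mathcal H$ and compare any two such tilting objects in a single step (Proposition 4), using a lemma of linear algebra (Lemma 1). There is no case distinction on $\mathcal H$ and no chain of mutations. One argument covers all levels. We do not revisit the results of [3] that supplement its Main Theorem, such as those on homological epimorphisms.

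Beyond basic ring theory and homological algebra, we quote only three general facts.

- **(F1)** If $\mathcal H$ is hereditary, every object of $D^b(\mathcal H)$ is a finite direct sum of shifts of objects of $\mathcal H$.
- **(F2)** If an algebra $A$ has finite global dimension, then $\nu=-\otimes^{\mathbf L}_AA^*$ is a triangle autoequivalence of $D^b(\operatorname{mod}A)$, and $\operatorname{Hom}(X,Y)^*\cong\operatorname{Hom}(Y,\nu X)$. Here $(-)^*$ is the $k$-dual. See [10, I.4.6].
- **(F3)** If $T$ is a tilting object of $\operatorname{per}A=K^b(\operatorname{proj}A)$, there is a triangle equivalence $\operatorname{per}A\simeq\operatorname{per}(\operatorname{End}T)$ sending $T$ to the regular module [19].

Here $T$ is *pretilting* if $\operatorname{Hom}(T,T[t])=0$ for $t\neq0$. It is *tilting* if, in addition, the thick subcategory $\operatorname{thick}T$ that it generates is the whole category.

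Several ideas are borrowed, although we prove everything we use. The proof of Lemma 1 is modelled on the Kleiner–Roiter and Drozd reduction of matrix problems and on reflection functors [9]. Lemma 2 is due to Happel and Ringel [12]. Lemma 3 uses Bongartz's universal extensions, as in [14]. Section 4 uses the cluster category [5], the two-term resolutions of [15], and the observation that rigid objects have rigid presentations [8]. Lemma 5(b) is a standard argument, cf. [18].

## 2. Kernels of surjective derivations

For an algebra $R$ with $R/\operatorname{rad}R\cong\prod_iM_{a_i}(\Delta_i)$, where the $\Delta_i$ are division algebras, put
$$\mu(R)=\sum_i[\Delta_i].$$
This is the multiset of isomorphism classes of endomorphism algebras of the simple $R$-modules. We write $\le$ for inclusion of multisets. Clearly $\mu$ is Morita invariant. Reducing modulo the radical gives, for an ideal $I$ and an idempotent $e$,
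$$\mu(R/I)\le\mu(R),\quad\text{with equality if $I$ is nilpotent},\tag{2}$$
$$\mu(R)=\mu(eRe)+\mu(R/ReR).\tag{3}$$

**Lemma 1.** *Let $R$ be an algebra and $M$ a finite-dimensional $R$-bimodule on which $k$ acts centrally. If $d\colon R\to M$ is a surjective $k$-linear derivation, then the subalgebra $K=\ker d$ satisfies $\mu(K)\le\mu(R)$.*

*Proof.* We use induction on $\dim_kM$, for all $R$ at once. The case $M=0$ is trivial.

*Step 1: we may assume that $M$ is simple.* Let $M'$ be a nonzero proper sub-bimodule and put $R'=d^{-1}(M')$. The derivations $R\to M/M'$ and $R'\to M'$ are surjective, with kernels $R'$ and $K$. By induction, $\mu(K)\le\mu(R')\le\mu(R)$.

*Step 2: we may assume that $R$ is semisimple.* The radical $J$ of $R$ annihilates the simple bimodule $M$ on both sides. Hence $d|_J$ is a bimodule map, and $d(J)$ is $M$ or $0$. If $d(J)=M$, then $R=K+J$, so $K/(K\cap J)\cong R/J$ and $\mu(K)=\mu(R)$. If $d(J)=0$, replace $R$ and $K$ by $R/J$ and $K/J$.

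*Step 3: reduction to a linear map.* Exactly one simple factor $P$ of $R$ acts nontrivially on $M$ from the left, and exactly one, $Q$, from the right. Any other factor $F$ satisfies $d(F)=d(F\cdot F)=0$. It is therefore also a direct factor of $K$, and we discard it.

Suppose that $R=P=Q=M_a(D)$, with $D$ a division algebra. The $a^2$ left $D$-spaces $e_{ii}Me_{jj}$ are nonzero, so $\dim_kM\ge\dim_kR$. This is impossible, since $d$ is onto and $d(1)=0$.

Thus $R=P\times Q$. Passing to opposite algebras if necessary, assume $\dim_kQ\le\dim_kP$. With $m=d(1_P)=-d(1_Q)$, the Leibniz rule gives
$$d(p,q)=pm-mq .$$
Write $P=\operatorname{End}_D(V)$, where $V$ is a right vector space over a division algebra $D$. By Morita theory, $M=\operatorname{Hom}_D(W,V)$ for a $Q$-$D$-bimodule $W$. Since $Q$ is simple, $Q\subseteq\operatorname{End}_D(W)$. From $\dim_kM<\dim_kR\le2\dim_kP$ we get
$$\dim_DW<2\dim_DV.\tag{4}$$
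Every linear map $W\to V$ has the form $pm-mq$, and so sends $\ker m$ into $\operatorname{im}m$. Hence $m$ is injective or surjective.

*Step 4: the two cases.* If $m$ is injective, regard $W$ as a subspace of $V$. Then $K$ is the algebra of block triangular matrices with diagonal blocks in $Q$ and $\operatorname{End}_D(V/W)$. So $\mu(K)\le\mu(Q)+[D]=\mu(R)$.

If $m$ is surjective, let $\iota\colon V'\to W$ be its kernel, and consider the derivation
$$d'\colon Q\times\operatorname{End}_D(V')\to\operatorname{Hom}_D(V',W),\qquad d'(q,p')=q\iota-\iota p'.$$
Projection to $Q$ identifies both $\ker d$ and $\ker d'$ with $\{q\in Q: qV'\subseteq V'\}$.

The map $d'$ is onto. Indeed, given $h\colon V'\to W$, extend $mh$ to a map $W\to V$, and write the extension as $mq-pm$. Then $mh=mq\iota$, so $q\iota-h=\iota p'$ for some $p'$.

By (4), $\dim_DV'<\dim_DV$, so the target of $d'$ has smaller dimension than $M$. By induction, $\mu(K)\le\mu(Q)+[D]=\mu(R)$. ∎

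## 3. From exceptional sequences to tilting objects

From now on, $A$ is piecewise hereditary and $\mathcal T=D^b(\operatorname{mod}A)$, identified with $D^b(\mathcal H)$. This is a Hom-finite Krull–Schmidt category. For $U\in\mathcal T$ put $\mu(U)=\mu(\operatorname{End}U)$.

By (F1), each indecomposable $X$ lies in a unique $\mathcal H[t]$, and we put $\deg X=t$. For indecomposable $X$ and $Y$,
$$\operatorname{Hom}(X,Y)\ne0\ \Longrightarrow\ \deg X\le\deg Y\le\deg X+1.\tag{5}$$

**Lemma 2.** *The distinct indecomposable summands of a pretilting object $U\in\mathcal T$ can be ordered to form an exceptional sequence.*

*Proof.* First let $X,Y\in\mathcal H$ be indecomposable with $\operatorname{Ext}^1(Y,X)=0$. We claim that any nonzero $f\colon X\to Y$ is monic or epic. Let $I$ be its image. Since $\operatorname{Ext}^2$ vanishes, the sequence $0\to I\to Y\to Y/I\to0$ is the pushout of a sequence $0\to X\to Z\to Y/I\to0$. The pushout square gives an exact sequence
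$$0\to X\to I\oplus Z\to Y\to0,$$
which splits. As $\operatorname{End}X$ is local, $X\to I$ or $X\to Z$ is split monic. In the first case $f$ is monic. In the second, both extensions of $Y/I$ split, so $I=Y$. This proves the claim.

It suffices to show that there is no cycle of nonzero non-isomorphisms between indecomposable summands of $U$, including cycles of length one. By (5), such a cycle lies in one $\mathcal H[t]$, so we may assume that it lies in $\mathcal H$.

By the claim, each map in the cycle is monic or epic. A proper epimorphism cannot be followed by a proper monomorphism, since their composite would contradict the claim. So the maps are all monic or all epic. Their composite is then a monic or epic endomorphism, and is invertible by Hom-finiteness. This forces the maps to be isomorphisms, a contradiction. ∎

Consequently $\operatorname{End}U$ is *triangular*: its indecomposable projectives $P_i$ have division endomorphism rings and can be ordered so that $\operatorname{Hom}(P_j,P_i)=0$ for $j>i$. For a triangular algebra $R$ we have $\mu(R)=\sum_i[\operatorname{End}P_i]$. Moreover $R$ has finite global dimension, because all composition factors of $\operatorname{rad}P_i$ have index smaller than $i$.

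Taking $U=A$ shows that $A$ has finite global dimension and $\mathcal T=\operatorname{per}A$. It also shows that the indecomposable projective $A$-modules form a full exceptional sequence, with endomorphism rings $D_1,\dots,D_n$.

**Lemma 3.** *For every exceptional sequence $E_1,\dots,E_r$ in $\mathcal T$ there is a pretilting object $T\in\mathcal H$ with*
$$\operatorname{thick}T=\operatorname{thick}(E_1\oplus\dots\oplus E_r),\qquad\mu(T)=\sum_i[\operatorname{End}E_i].$$

*Proof.* After shifting, all $E_i$ lie in $\mathcal H$. For $r=0$ take $T=0$. Otherwise let $T'$ be the object given by induction for $E_1,\dots,E_{r-1}$, and put $E=E_r$. Then $\operatorname{Hom}(E,T')=0=\operatorname{Ext}^1(E,T')$.

Choose $\xi_1,\dots,\xi_s$ spanning $\operatorname{Ext}^1(T',E)$, with $\xi_s=0$. They define an extension
$$0\to E^s\to T\to T'\to0 .$$
Since $\xi_s=0$, the object $E$ is a summand of $T$. Hence $\operatorname{thick}T=\operatorname{thick}(T'\oplus E)$.

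The connecting map $\operatorname{Hom}(E^s,E)\to\operatorname{Ext}^1(T',E)$ is onto and $\operatorname{Ext}^1(E,E)=0$, so $\operatorname{Ext}^1(T,E)=0$. Also $\operatorname{Ext}^1(T,T')=0$, because $\operatorname{Ext}^1(-,T')$ vanishes on $E$ and $T'$. Hence $\operatorname{Ext}^1(T,T)=0$.

As $\operatorname{Hom}(E,T')=0$, endomorphisms of $T$ preserve $E^s$. The resulting homomorphism $\operatorname{End}T\to\operatorname{End}T'$ is onto, since $\operatorname{Ext}^1(T,E)=0$. Its kernel consists of the maps that factor through a sum of copies of $E$. This is the ideal generated by a projection onto the summand $E$. By (3), $\mu(T)=[\operatorname{End}E]+\mu(T')$. ∎

## 4. Comparing two tilting objects

**Proposition 4.** *If $T,N\in\mathcal H$ are tilting objects of $\mathcal T$, then $\mu(N)=\mu(T)$.*

*Proof.* By symmetry it suffices to show $\mu(N)\le\mu(T)$. We find a two-term resolution of $N$ by $T$ in an orbit category, and then apply Lemma 1.

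*Step 1: the orbit category.* Put $G=\nu[-2]$. Replacing $\mathcal T$ by a skeleton, we may assume that $G$ is invertible. By (F2),
$$\operatorname{Hom}(X,G^iY[t])^*\cong\operatorname{Hom}(Y,G^{1-i}X[2-t]).\tag{6}$$
For indecomposable $X$ we have $\operatorname{Hom}(X,\nu X)\ne0$, so (5) gives
$$\deg GX<\deg X.\tag{7}$$

Let $\mathcal C$ be the $\mathbb Z$-graded category with the same objects as $\mathcal T$ and
$$\mathcal C(X,Y)=\bigoplus_{i\in\mathbb Z}\operatorname{Hom}(X,G^iY).$$
The composite of $u\colon X\to G^iY$ and $v\colon Y\to G^jZ$ is $G^i(v)\,u$. In $\mathcal C$ we have $GX\cong X$. The functors $\mathcal C(Z,-)$ and $\mathcal C(-,Z)$ take triangles of $\mathcal T$ to long exact sequences. We do not need a triangulated structure on $\mathcal C$.

The spaces $\mathcal C(X,Y)$ are finite-dimensional. Indeed, their components vanish for $i\gg0$ by (5) and (7), and hence for $i\ll0$ by (6).

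For $U\in\{T,N\}$ we have
$$\mu(\mathcal C(U,U))=\mu(U),\qquad\mathcal C(U,U[1])=0.\tag{8}$$
For the first statement, $\operatorname{Hom}(U,G^iU)=0$ for $i>0$ by (5) and (7). The components with $i<0$ therefore form a nilpotent ideal with quotient $\operatorname{End}U$. For the second, $\operatorname{Hom}(U,G^iU[1])$ vanishes for $i=0$ by hypothesis, and for $i\ge2$ by (5) and (7). The symmetry $i\leftrightarrow1-i$ in (6) covers all other $i$.

*Step 2: the resolution.* Bases of the spaces $\operatorname{Hom}(G^iT,N)$ give a map $g\colon Y\to N$ in $\mathcal T$, where $Y$ is a finite sum of objects $G^iT$, such that $\mathcal C(T,Y)\to\mathcal C(T,N)$ is onto. Complete it to a triangle in $\mathcal T$:
$$\Theta\colon\quad X\xrightarrow{f}Y\xrightarrow{g}N\xrightarrow{h}X[1].$$
Since $\mathcal C(T,Y[1])=0$ by (8), we obtain
$$\mathcal C(T,X[1])=0.\tag{9}$$

We claim that every indecomposable summand of $X$ is isomorphic in $\mathcal C$ to a summand of $T$. By (7), its $G$-orbit contains an object $Z$ with $\deg Z\ge0>\deg GZ$. For all $t\ge1$,
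$$\operatorname{Hom}(T,Z[t])=0,\qquad\operatorname{Hom}(Z,T[t])^*\cong\operatorname{Hom}(T,GZ[2-t])=0.$$
For $t=1$ both statements follow from (9), and for $t\ge2$ both follow from (5).

By (F3), regard $Z$ as a minimal complex of projective $\operatorname{End}T$-modules. Let its lowest and highest nonzero terms be in positions $\alpha\le\beta$. Minimality gives $\operatorname{Hom}(T,Z[\beta])\neq0$ and $\operatorname{Hom}(Z,T[-\alpha])\ne0$. So $\alpha=\beta=0$, and $Z$ is a summand of $T$. This proves the claim.

Now add to $\Theta$ the trivial triangle $T\xrightarrow{1}T\to0\to T[1]$, keeping the notation. Property (9) persists. The algebras $\mathcal C(X,X)$ and $\mathcal C(Y,Y)$ are now both Morita equivalent to $\mathcal C(T,T)$.

*Step 3: the derivation.* Consider
$$d\colon\mathcal C(X,X)\times\mathcal C(Y,Y)\to\mathcal C(X,Y),\qquad d(a,b)=bf-fa.$$
This is an inner derivation, where $(a,b)$ acts by $b$ on the left and by $a$ on the right.

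To see that $d$ is onto, let $u\in\mathcal C(X,Y)$. Since $\mathcal C(N[-1],N)=0$ by (8), we have $gu=vf$ for some $v\in\mathcal C(Y,N)$. Since $\mathcal C(Y,X[1])=0$ by (9), we have $v=gb$ for some $b$. Then $g(bf-u)=0$, so $bf-u=fa$ for some $a$.

By Lemma 1 and (8), the algebra $K=\ker d$ satisfies
$$\mu(K)\le2\mu(T).\tag{10}$$

*Step 4: counting.* Let $L$ be the endomorphism algebra of $\Theta$ in $\mathcal C$. Explicitly, $L$ is the subalgebra of $\mathcal C(X,X)\times\mathcal C(Y,Y)\times\mathcal C(N,N)$ spanned by the morphisms of triangles $(a,b,c)\colon\Theta\to G^i\Theta$, for $i\in\mathbb Z$.

The projection $L\to K$ is onto: $K$ is graded, and axiom (TR3) of $\mathcal T$ applies to each homogeneous element. An element $(0,0,c)$ of the kernel satisfies $cg=0$ and $hc=0$. If $(0,0,c')$ is another one, then $cc'=0$, because $c$ factors through $h$ and $hc'=0$. So the kernel has square zero, and $\mu(L)=\mu(K)$.

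The projection $L\to\mathcal C(N,N)$ is also onto. Given a homogeneous $c$, property (9) yields a homogeneous $b$ with $gb=cg$, and (TR3) supplies $a$.

Let $e\in L$ be the projection onto the trivial triangle. Then $eLe\cong\mathcal C(T,T)$, and $e$ maps to $0$ in $\mathcal C(N,N)$. By (2), (3), (8) and (10),
$$\mu(T)+\mu(N)\le\mu(eLe)+\mu(L/LeL)=\mu(L)=\mu(K)\le2\mu(T).$$
Hence $\mu(N)\le\mu(T)$. ∎

**Proof of Theorem B.** Apply Lemma 3 to the given sequence and to the sequence of indecomposable projective $A$-modules. Then apply Proposition 4 to the two resulting tilting objects. ∎

## 5. Recollements

We treat all levels at once. Call $X\in\mathcal D(R)$ *compact* if $\operatorname{Hom}(X,-)$ preserves those coproducts that exist in $\mathcal D(R)$. Compact objects form a thick subcategory. Write $\langle P\rangle$ for the thick subcategory generated by all existing coproducts of shifts of $P$. We identify $\operatorname{per}R$ with $\operatorname{thick}R\subseteq\mathcal D(R)$.

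**Lemma 5.**

(a) *$R$ is compact in $\mathcal D(R)$.*

(b) *If $P$ and $X$ are compact and $X\in\langle P\rangle$, then $X\in\operatorname{thick}P$.*

(c) *If $R$ has finite global dimension, then $\langle R\rangle=\mathcal D(R)$. Hence every compact object lies in $\operatorname{per}R$.*

*Proof.* (a) Choose an injective cogenerator $I$ of $\operatorname{Mod}R$, taking $I=R^*$ at the finitely generated levels. Then $\operatorname{Hom}(Z,I)=\operatorname{Hom}_R(H^0Z,I)$ for all $Z$. If $Z=\coprod Z_\lambda$, the map $\bigoplus H^0Z_\lambda\to H^0Z$ therefore becomes bijective under $\operatorname{Hom}_R(-,I)$, so it is bijective. Finally, $H^0=\operatorname{Hom}(R,-)$.

(b) Consider the objects $Z$ such that every map from a compact object to $Z$ factors through an object of $\operatorname{thick}P$. This class contains the coproducts of shifts of $P$, and is closed under shifts and summands. It suffices to show that it is closed under extensions, since then $1_X$ factors through $\operatorname{thick}P$.

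Let $Z'\to Z\to Z''\to$ be a triangle with $Z'$ and $Z''$ in the class, and let $u\colon W\to Z$ with $W$ compact. Factor $W\to Z''$ through $P''\in\operatorname{thick}P$, and form a triangle $W'\to W\to P''\to$. Then $W'$ is compact, and $W'\to Z$ lifts to $Z'$. So $W'\to Z$ factors through some $P'\in\operatorname{thick}P$. It follows that $u$ factors through the cone of $W'\to W\oplus P'$. By the octahedral axiom, this cone is an extension of $P''$ by $P'$, so it lies in $\operatorname{thick}P$.

(c) Given $Z$, choose a map $F\to Z$ that is surjective on cohomology, where $F$ is a complex of free modules with zero differential. Take $F^t=0$ if $H^tZ=0$, and $F^t$ finitely generated if $H^tZ$ is. Then $F$ lies in $\mathcal D(R)$ and is a coproduct there of shifts of $R$.

If all $H^tZ$ are projective, $Z$ is a summand of $F$. Otherwise, the cohomology modules of the cone are syzygies of those of $Z$, and we use induction on $\max_t\operatorname{pd}H^tZ$. The last assertion follows from (a) and (b). ∎

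**Lemma 6.** *Suppose that $\operatorname{per}R$ is embedded in $\mathcal T$ by a fully faithful triangle functor. For any recollement of $\mathcal D(R)$ by $\mathcal D(B)$ and $\mathcal D(C)$, the objects $X=j_!C$ and $Y=i_*B$ satisfy*
$$\operatorname{thick}(X\oplus Y)=\operatorname{per}R,\qquad\operatorname{Hom}(X,Y[t])=0\ \text{ for all }t.$$
*In particular, $i_*$ and $j_!$ embed $\operatorname{per}B$ and $\operatorname{per}C$ in $\mathcal T$.*

*Proof.* The vanishing follows from $j^*i_*=0$. By Lemma 2, the endomorphism ring of any pretilting object of $\operatorname{per}R$ is an algebra of finite global dimension. This applies to $R$ itself.

The functors $j^*$ and $i_*$ have right adjoints, so they preserve coproducts. Their left adjoints $j_!$ and $i^*$ therefore preserve compactness.

Thus $X$ is compact, and $X\in\operatorname{per}R$ by Lemma 5(c). Hence $C\cong\operatorname{End}X$ is an algebra of finite global dimension. The $C$-module
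$$\bigoplus_tH^t(j^*R)\cong\bigoplus_t\operatorname{Hom}(X,R[t])$$
is finitely generated, as one sees by computing it in $\mathcal T$. So $j^*R\in\operatorname{per}C$. The triangle
$$j_!j^*R\to R\to i_*i^*R\to\tag{11}$$
now shows that $i_*i^*R\in\operatorname{per}R$.

By Lemma 5(c), $Y\in\langle R\rangle$. Since $i^*$ preserves coproducts, $B\cong i^*Y\in\langle i^*R\rangle$. Lemma 5(a) and (b) give $B\in\operatorname{thick}(i^*R)$, whence $Y\in\operatorname{per}R$.

So $B\cong\operatorname{End}Y$ also has finite global dimension, and the compact object $i^*R$ lies in $\operatorname{per}B$. By (11), $R\in\operatorname{thick}(X\oplus Y)$. ∎

**Lemma 7.** *A derived simple triangular algebra $R$ is a matrix ring over a division ring.*

*Proof.* Choose an idempotent $e$ such that $eR$ is the sum of all copies of $P_1$ in a decomposition of $R$. Then $C=eRe$ is a matrix ring over a division ring. Suppose that $e\ne1$. We construct the usual recollement of a triangular matrix ring.

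We have $eR(1-e)=\operatorname{Hom}((1-e)R,eR)=0$. Hence $Ze$ is a submodule of every module $Z$, and $Re$ is an ideal. Put $B=R/Re\neq0$. Consider the functors
$$i^*Z=Z/Ze,\quad i_*=\text{restriction},\quad j_!=-\otimes_CeR,\quad j^*Z=Ze,\quad j_*=\operatorname{Hom}_C(Re,-).$$
All five are exact, since $C$ is semisimple and $Z/Ze\cong Z(1-e)$. They also preserve finitely generated modules. Their adjunctions therefore pass to the derived categories at every level, as do the relations
$$i^*i_*\cong1,\qquad j^*j_!\cong1\cong j^*j_*,\qquad j^*i_*=0.$$

The sequence $0\to Ze\to Z\to Z/Ze\to0$ gives the first triangle in (1). It shows that every object killed by $j^*$ lies in the essential image of $i_*$. So for each $Z$ there is a triangle $i_*Z'\to Z\to j_*j^*Z\to$. As $\operatorname{Hom}(i_*-,j_*-)=0$, setting $i^!Z=Z'$ defines a right adjoint of $i_*$. Thus $R$ splits into $B$ and $C$, a contradiction. ∎

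## 6. Proof of Theorem A

Suppose that $r-1$ splittings, starting from $A$, have produced the rings $R_1,\dots,R_r$. At each splitting, list $B$ before $C$.

Starting from $\operatorname{per}A=\mathcal T$, apply Lemma 6 repeatedly. We obtain nonzero pretilting objects $U_1,\dots,U_r$ that together generate $\mathcal T$, with
$$\operatorname{End}U_i\cong R_i,\qquad\operatorname{Hom}(U_j,U_i[t])=0\quad(j>i,\ t\in\mathbb Z).$$
By Lemma 2, each $R_i$ is a triangular algebra, and the indecomposable summands of $U_1,\dots,U_r$ can be listed as a full exceptional sequence. Theorem B gives
$$\mu(R_1)+\dots+\mu(R_r)=[D_1]+\dots+[D_n].\tag{12}$$

In particular $r\le n$, so the splitting process always stops. When it stops, each $R_i$ is derived simple, and hence a matrix ring over a division ring by Lemma 7. By (12), $r=n$, and these division rings are $D_1,\dots,D_n$ up to order. ∎
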